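\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\Re\relax \DeclareMathOperator{\Re}{Re}
\let\Im\relax \DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\nrm}[1]{\Vert #1\Vert}
\newcommand{\rd}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}

\begin{document}

\title{Illposedness for degenerate dispersive equations:\\ A short proof via Mellin moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the illposedness theorems of Jeong and Oh for quasilinear degenerate Schr\"odinger- and KdV-type equations in one space dimension. These theorems assert that the solution map is unbounded near a critically degenerate solution, and that some small smooth data have no regular local solution. We test the difference of two solutions against one complex power of the distance to the degeneracy, and a weighted energy estimate reduces the problem to a scalar linear ODE. No wave packets or adapted coordinates are needed. Nonexistence follows from Baire's theorem. The argument covers all values of the coefficients and uses less regularity than the original one.
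\end{abstract}

\section{Introduction}

\subsection{Quasilinear equations with degenerate dispersion}

This paper concerns dispersive equations whose leading coefficient vanishes wherever the solution does. Two basic examples are the Hunter--Smothers equation \cite{HS} and the $K(m,2)$ equation of Rosenau--Hyman \cite{RH},
\[
 iu_t+(|u|^2u_x)_x=0 \qquad\hbox{and}\qquad u_t+(\tfrac1m u^m)_x+(\tfrac12u^2)_{xxx}=0,
\]
posed on $\bbT=\bbR/2\pi\mathbb Z$. A short wave traveling towards a zero of the solution is compressed, and this happens arbitrarily fast when its frequency is large.

Jeong and Oh \cite{JO} showed that this effect makes the Cauchy problem ill-posed in spaces of arbitrarily high regularity. Their proof follows the wave, by constructing approximate solutions of the equation linearized around a time-dependent background. We show that it is enough to follow a single moment of the perturbation.

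\subsection{Main results}

We write $\nrm{u}_{W^{s,\infty}}=\sum_{j\le s}\nrm{\rd_x^ju}_{L^\infty}$. Thus $W^{s,\infty}=C^{s-1,1}$ contains $C^s$, on which its norm is the $C^s$ norm.

\subsubsection{Results for Schr\"odinger-type equations}

For $\alpha,\beta\in\bbR$, $\mu\in\bbC$ and complex-valued $u$, consider
\begin{equation}\label{eq:S}
 iu_t+\mathcal N(u)=0,\qquad \mathcal N(u)=|u|^2u_{xx}+\alpha u|u_x|^2+\beta\bar u u_x^2+\mu|u|^2u.
\end{equation}
The Hunter--Smothers equation has $\alpha=\beta=1$, $\mu=0$, and the Hamiltonian equation studied in \cite{HM} has $\alpha=0$, $\beta=1$. We define $\sigma$ and fix an integer $s$ by requiring
\begin{equation}\label{eq:sS}
 \sigma=1-\tfrac\alpha2-\beta,\qquad s\ge2,\qquad s>\sigma-\tfrac12 .
\end{equation}

\begin{theorem}[Unboundedness near a linear degeneracy]\label{thm:S1}
Assume \eqref{eq:sS}. Let $f\in L^\infty([0,\delta];W^{s,\infty}(\bbT))$ solve \eqref{eq:S}, and suppose that $f_0=f(0)$ satisfies $f_0(x_0)=0\ne f_0'(x_0)$ at some point $x_0$. Let $\epsilon,R>0$, $s_0\in\bbN$ and $0<\delta'\le\delta$. Then there is $h\in C^\infty(\bbT)$ with $\nrm{h}_{C^{s_0}}\le\epsilon$ such that either \eqref{eq:S} has no solution $u\in L^\infty([0,\delta'];W^{s,\infty}(\bbT))$ with $u(0)=f_0+h$, or every such solution obeys
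\[
 \sup_{0<t<\delta'}\nrm{u(t)-f(t)}_{W^{s,\infty}(\bbT)}>R .
\]
\end{theorem}

\begin{theorem}[Nonexistence, Schr\"odinger case]\label{thm:S2}
Assume \eqref{eq:sS}, and let $\epsilon>0$, $s_0\in\bbN$. There is $u_0\in C^\infty(\bbT)$ with $\nrm{u_0}_{C^{s_0}}<\epsilon$ such that, for every $\delta>0$, \eqref{eq:S} has no solution in $L^\infty([0,\delta];W^{s,\infty}(\bbT))$ with data $u_0$.
\end{theorem}

\subsubsection{Results for KdV-type equations}

For $\alpha,\mu\in\bbR$, an integer $m\ge2$ and real-valued $u$, consider
\begin{equation}\label{eq:K}
 u_t+uu_{xxx}+\alpha u_xu_{xx}+\tfrac\mu m(u^m)_x=0 .
\end{equation}
The $K(m,2)$ equation has $\alpha=3$, $\mu=1$. The inviscid surface growth model $H_t+(H_x^2)_{xx}=0$ gives $\alpha=3$, $\mu=0$ for $u=2H_x$. Now $\sigma$ and the integer $s$ are to satisfy
\begin{equation}\label{eq:sK}
 \sigma=\tfrac32-\alpha,\qquad s\ge4,\qquad s>\sigma-\tfrac12 .
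\end{equation}

\begin{theorem}[Unboundedness near a cubic degeneracy]\label{thm:K1}
Assume \eqref{eq:sK}. Let $I$ be a compact interval and let $f\in L^\infty([0,\delta];W^{s,\infty}(I))$ solve \eqref{eq:K}. Suppose that $f_0=f(0)$ is positive inside $I$ and has a zero of order three at each endpoint. Let $\epsilon,R>0$, $s_0\in\bbN$ and $0<\delta'\le\delta$. Then there is a real $h\in C_c^\infty(I\setminus\rd I)$ with $\nrm{h}_{C^{s_0}}\le\epsilon$ such that either \eqref{eq:K} has no solution $u\in L^\infty([0,\delta'];W^{s,\infty}(I))$ with $u(0)=f_0+h$, or every such solution obeys
\[
 \sup_{0<t<\delta'}\nrm{u(t)-f(t)}_{W^{s,\infty}(I)}>R .
\]
\end{theorem}

\begin{theorem}[Nonexistence, KdV case]\label{thm:K2}
Assume \eqref{eq:sK}, and let $\epsilon>0$, $s_0\in\bbN$. There is a real $u_0\in C^\infty(\bbT)$ with $\nrm{u_0}_{C^{s_0}}<\epsilon$ such that, for every $\delta>0$, \eqref{eq:K} has no solution in $L^\infty([0,\delta];W^{s,\infty}(\bbT))$ with data $u_0$.
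\end{theorem}

\begin{remark}[Comparison with the work of Jeong--Oh \cite{JO}]
The four theorems above contain the main results of \cite{JO}, which are Theorems 1.1, 1.2, 1.4 and 1.5 in the arXiv version. Our $\sigma$ is their $\sigma_c$. Their $s_c$ is the least integer that exceeds $\sigma-\frac12$ and is at least $2$ for \eqref{eq:S}, or at least $5$ for \eqref{eq:K}. To recover their statements, take $s=s_c$, let $R$ be the required multiple of $(\delta')^{-1/2}$, and use that $C^{s'}$ controls $W^{s_c,\infty}$ for $s'\ge s_c$.

Some hypotheses are weakened along the way. The background in Theorem~\ref{thm:S1} need not lie in $C^{s_c+1,1}$. Theorem~\ref{thm:S2} excludes solutions in $C^{s_c-1,1}$ and not only in $C^{s_c+2}$. For \eqref{eq:K}, the lower bound $5$ becomes $4$ and the parity restrictions disappear. On the other hand, the wave packets of \cite{JO} describe the growing wave, which our argument does not. We do not treat the $H^\sigma$ variants indicated in the remarks of \cite{JO}, or the linear results of its appendix.
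\end{remark}

\begin{remark}[Other works on degenerate dispersion]
Craig--Goodman \cite{CG} found ill-posed linear Airy-type equations with a vanishing coefficient. Ambrose--Simpson--Wright--Yang \cite{ASWY} used a self-similar solution to prove that $u_t=uu_{xxx}$ is ill-posed in $H^2$. For wellposedness in spaces adapted to the degeneracy, see Germain--Harrop-Griffiths--Marzuola \cite{GHM} and Harrop-Griffiths--Marzuola \cite{HM}.
\end{remark}

\subsection{Key mechanism: growth of a Mellin moment}

The following formal computation explains the proof. Linearize \eqref{eq:K}, with $\mu=0$, at the frozen profile $x^3$. The result is an equation of Euler type, $v_t=P(x\rd_x)v$, where $P$ is a cubic polynomial. The moment
\[
 Y(t)=\int_0^\infty v(t,x)\,x^{-z-1}\,\ud x,\qquad z=\kappa+i\lambda,
\]
therefore solves $Y'=P(z)Y$. One finds $\Re P(z)=3(\kappa-\sigma+\frac12)\lambda^2+O(1)$, so $Y$ grows arbitrarily fast if $\kappa>\sigma-\frac12$. But if $v$ is bounded in $W^{s,\infty}$ and initially vanishes near $0$, then $v=O(x^s)$, and $Y$ stays bounded if $\kappa<s$. Both conditions on $\kappa$ can be met exactly when $s>\sigma-\frac12$.

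\subsection{Discussion of the proof}

\noindent\textit{1. Placing the perturbation near the degeneracy.}
The true coefficients differ from those of the Euler model by a relative error $O(x)$. The resulting error in the ODE for $Y$ loses powers of $\lambda$, but it involves a less singular weight and is bounded by a weighted energy. We put the initial perturbation at $x\simeq e^{-N}$ and take $\lambda=N^3$. Its energy is then exponentially small compared with $Y(0)$, so any polynomial loss in $\lambda$ is harmless.

This observation is the source of the simplification. It removes the need for the time-dependent coordinates, the wave packets with their regularity, degeneration and error estimates, and the bilinear energy identities of \cite{JO}.

\medskip
\noindent\textit{2. Weighted energy and duality.}
We expand around the mean of the two solutions, so that no quadratic terms in their difference appear at top order. The weighted energy estimate then takes a few lines. The weight, which reflects the Takeuchi--Mizohata condition \cite{Mz}, and the cancellation it produces are taken from \cite{JO}. The scheme of combining an energy estimate with duality is due to Jeong--Oh \cite{JO1,JO}.

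Two further ideas are classical. The Mellin transform diagonalizes Euler operators, as in Kondrat'ev \cite{Ko}. An exponential weight, here in the variable $\log x$, turns dispersion into growth or decay, as in Kato \cite{Ka}. For nondegenerate dispersive equations, growth of this kind was used to constrain the initial data by Tsugawa \cite{Ts}, Kishimoto--Tsutsumi \cite{KT} and Kondo--Okamoto \cite{KO2}.

\medskip
\noindent\textit{3. Nonexistence.}
We ask no more regularity of the background than of the perturbed solution. Hence the data that have a solution with given lifespan and bound form a closed set with empty interior, and Baire's theorem applies. This replaces the superposition of infinitely many unstable configurations in \cite{JO}. Kondo--Okamoto \cite{KO1} use the same category argument for semilinear Schr\"odinger equations.

No result from the works just cited is used in the proofs below.

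\subsection{Organization of the paper}

Section~\ref{sec:crit} contains the part of the argument that is common to both equations. Section~\ref{sec:S} completes the proofs for \eqref{eq:S}, and Section~\ref{sec:K} those for \eqref{eq:K}.

\section{A criterion for illposedness}\label{sec:crit}

In Section~\ref{subsec:prelim} we state the proposition behind all four theorems. Section~\ref{subsec:ptwise} gives pointwise bounds near the degeneracies. Section~\ref{subsec:moment} reduces the proposition to three properties that can be checked by direct computation.

\subsection{Preliminaries}\label{subsec:prelim}

Let $k$ be the order of the equation and $n$ the order of degeneracy:
\[
 (k,n)=(2,1)\ \hbox{ for \eqref{eq:S}},\qquad (k,n)=(3,3)\ \hbox{ for \eqref{eq:K}}.
\]
In both cases $s\ge n+1\ge k$, and we may fix $\kappa$ with
\begin{equation}\label{eq:kappa}
 \sigma-\tfrac12<\kappa<\min\{s,\sigma+\tfrac12\}.
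\end{equation}

Let $I=[0,b]$. By a \emph{solution on $[0,\delta]\times I$} we mean a distributional solution in $L^\infty([0,\delta];W^{s,\infty}(I))$, and its \emph{norm} is the norm in this space. No boundary condition is imposed. Since $s\ge k$, the equation shows that $u_t$ is bounded. Thus $u$ is Lipschitz in $(t,x)$, its $W^{s,\infty}$ bound holds at every time, and $u\in C([0,\delta];C^{s-1}(I))$ by interpolation. Relations involving $u_t$ or $\rd_x^su$ are understood almost everywhere. After integration in time they extend to all $x$ by continuity.

We call $f_0\in W^{s,\infty}(I)$ \emph{admissible} if $f_0(x)/x^n$ has a positive limit as $x\to0$, and if
\[
 \rho:=|f_0|^{1/n}
\]
is Lipschitz on $I$ and vanishes exactly at $0$ and $b$. Then $\rho\simeq x$ on $[0,b/2]$.

Fix $\psi\in C_c^\infty(\bbR)$ with $\psi\ge0$ and $\psi=1$ on $[0,2\pi]$. For large integers $N$, set
\begin{equation}\label{eq:hN}
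 h_N(x)=e^{-N^2}\,\psi(N+\log x)\cos(N^3\log x).
\end{equation}
This function is supported where $x\simeq e^{-N}$, and $\nrm{h_N}_{C^l}\le C_l\,e^{-N^2}(N^3e^N)^l$ for every $l$. In particular $h_N\to0$ in $C^\infty$.

\begin{proposition}\label{prop:key}
Let $f$ be a solution of \eqref{eq:S} or \eqref{eq:K} on $[0,\delta]\times I$ with admissible data $f_0$, and let $M>0$. If $N$ is sufficiently large, no solution on $[0,\delta]\times I$ with data $f_0+h_N$ has norm at most $M$.
\end{proposition}

The proof takes place in the following setting. We enlarge $M$ so that it also bounds the norm of $f$. We let $u$ be a solution on $[0,\delta]\times I$ of norm at most $M$ with
\begin{equation}\label{eq:h}
 u(0)=f_0+h,\qquad h\in C_c^\infty((0,b/4);\bbR),\qquad |h|\le\min\{\rho^s,\tfrac12\rho^n\}.
\end{equation}
The function $h_N$ meets these conditions on $h$ for large $N$. We write
\[
 v=u-f,\qquad g=\tfrac12(u+f).
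\]
\textbf{Constants may depend on the equation, $s$, $\kappa$, $\psi$, $f_0$, $\delta$ and $M$. They never depend on $h$, $u$, $N$, or the parameters $\eta$ and $\lambda$ below.}

\subsection{Properties of regular degenerate solutions}\label{subsec:ptwise}

\begin{lemma}\label{lem:ptwise}
There is a constant $T\in(0,\delta]$ such that, on $[0,T]\times I$,
\begin{gather}
 |\rd_x^jf|+|\rd_x^ju|\lesssim\rho^{n-j}\qquad(0\le j\le n),\label{eq:fu}\\
 |g_t|\lesssim\rho^n,\qquad |g-f_0|\le\tfrac12\rho^n,\label{eq:g}\\
 |\rd_x^jv|\lesssim\rho^{s-j}\qquad(0\le j\le s).\label{eq:v}
\end{gather}
In particular $|g|\simeq\rho^n$.
\end{lemma}

\begin{proof}
On any interval $J$, Taylor's formula and the equivalence of norms on polynomials of degree less than $l$ give
\[
 |J|^j\nrm{\rd_x^j\phi}_{L^\infty(J)}\le C_l\big(\nrm{\phi}_{L^\infty(J)}+|J|^l\nrm{\rd_x^l\phi}_{L^\infty(J)}\big),\qquad 0\le j\le l.
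\]
Let $r=\rho+\eta$ with $0<\eta\le1$. Since $\rho$ is Lipschitz, there is a constant $c>0$ such that each $x\in I$ lies in an interval $J\subset I$ of length $c\,r(x)$ on which $r\le2r(x)$. Hence, for $\phi\in\{f,u,v\}$ and $0\le j\le l\le s$,
\begin{equation}\label{eq:interp}
 |\rd_x^j\phi(t,x)|\lesssim(1+K(t))\,r(x)^{l-j},\qquad\hbox{where } K(t)=\nrm{r^{-l}\phi(t)}_{L^\infty(I)}.
\end{equation}
The function $K$ is finite and continuous because $\eta>0$.

First take $\phi\in\{f,u\}$ and $l=n$, so that $K(0)\le2$. Equation \eqref{eq:S} gives $|\phi_t|\lesssim|\phi|$, and \eqref{eq:K} gives $|\phi_t|\lesssim|\phi|+|\phi_x||\phi_{xx}|$. In both cases \eqref{eq:interp} yields $|\phi_t|\lesssim(1+K)^2r^n$, so
\[
 K(t)\le2+C\int_0^t(1+K)^2\,\ud t'.
\]
By continuity, $K\le3$ on an interval $[0,T]$ independent of $\eta$. Letting $\eta\to0$ proves \eqref{eq:fu} and $|g_t|\lesssim\rho^n$. Since $|g(0)-f_0|\le\frac14\rho^n$, we obtain \eqref{eq:g} after decreasing $T$.

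Next take $\phi=v$ and $l=s$, so that $K(0)\le1$. Subtracting the equations for $u$ and $f$, and using \eqref{eq:fu} and then \eqref{eq:interp}, we get
\[
 |v_t|\lesssim\sum_{j=0}^k\rho^j|\rd_x^jv|\lesssim(1+K)\,r^s .
\]
Gronwall's inequality gives $K\lesssim1$ on $[0,T]$. Letting $\eta\to0$ in \eqref{eq:interp} proves \eqref{eq:v}.
\end{proof}

\subsection{The moment inequality}\label{subsec:moment}

We shall verify the following three properties for each equation, for $0\le t\le T$.

\begin{itemize}
\item[(E)] (energy law) There are real functions $W$ and $F$ on $[0,T]\times(0,b)$, with $W$ locally Lipschitz and $F$ locally Lipschitz in $x$, such that
\[
 \rd_t(W|v|^2)+\rd_xF=O(W|v|^2),\qquad W\simeq\rho^{-2\sigma},\qquad |F|\lesssim\rho^{2s+1-2\sigma}.
\]
\item[(M)] (model system) There is a Lipschitz function $w:[0,T]\times I\to\bbR^d$, with $w(0)=(h,0,\dots,0)$ and $|\rd_x^jw|\lesssim|\rd_x^jv|$ for $0\le j\le k$, such that for $0<x<b/2$,
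\begin{equation}\label{eq:model}
 w_t=a(t)P(x\rd_x)w+\sum_{j=1}^kR_j\rd_x^jw+O(x|w|),\qquad |\rd_x^lR_j|\lesssim x^{j+1-l}\quad(0\le l\le j).
\end{equation}
Here $a\simeq1$ is positive and continuous, the $R_j(t,x)$ are matrices, and $P$ is a matrix polynomial of degree $k$ depending only on the equation.
\item[(U)] (unstable eigenvalue) For $z=\kappa+i\lambda$ and all large $\lambda>0$, there are a row vector $\ell\in\bbC^d$ and $\nu\in\bbC$ with
\[
 \ell P(z)=\nu\ell,\qquad \ell_1=1,\qquad|\ell|\lesssim1,\qquad\Re\nu\gtrsim\lambda .
\]
\end{itemize}

\begin{lemma}\label{lem:moment}
Suppose that \textup{(E)}, \textup{(M)} and \textup{(U)} hold. Then there are constants $c,\lambda_0>0$ such that
\begin{equation}\label{eq:moment}
 \Big|\int_0^bh(x)\,x^{-\kappa-1-i\lambda}\,\ud x\Big|\lesssim e^{-c\lambda}+\lambda^3\nrm{x^{-\sigma}h}_{L^2}\qquad\hbox{for }\lambda\ge\lambda_0 .
\end{equation}
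This inequality fails for $h=h_N$ and $\lambda=N^3$ once $N$ is large.
\end{lemma}

Proposition~\ref{prop:key} will therefore follow from (E), (M) and (U).

\begin{proof}
\textit{Energy estimate.} Let $E_\eta(t)=\int_\eta^{b-\eta}W|v|^2\,\ud x$ and $\gamma=2s+1-2\sigma>0$. By (E),
\[
 E_\eta'\lesssim E_\eta+\rho(\eta)^\gamma+\rho(b-\eta)^\gamma .
\]
Apply Gronwall's inequality and let $\eta\to0$. Since $\rho$ vanishes at both endpoints, we obtain
\begin{equation}\label{eq:energy}
 \nrm{\rho^{-\sigma}v(t)}_{L^2(I)}\lesssim\nrm{x^{-\sigma}h}_{L^2},\qquad0\le t\le T.
\end{equation}

\noindent\textit{The ODE for the moment.} Fix a smooth function $\chi$ on $I$ that equals $1$ on $[0,b/4]$ and is supported in $[0,b/2)$. For $z=\kappa+i\lambda$ with $\lambda\ge1$, put
\[
 \theta(x)=\chi(x)x^{-z-1},\qquad Y(t)=\int_0^{b/2}\theta\,w(t)\,\ud x\in\bbC^d .
\]
By \eqref{eq:v} and \eqref{eq:model}, on $(0,b/2)$ we have $|\rd_x^jw|\lesssim x^{s-j}$ for $j\le k$, and $|w_t|\lesssim x^s$. As $\kappa<s$, it follows that $|Y|\lesssim1$, that $Y$ is Lipschitz, and that $Y'=\int\theta w_t\,\ud x$.

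Insert \eqref{eq:model} and move all derivatives off $w$. For fixed $\lambda$ the boundary terms at $x=\eta$ are $O(\eta^{s-\kappa})$, so there is no contribution from $x=0$. The transpose of $x\rd_x$ is $\phi\mapsto-\rd_x(x\phi)$, which maps $x^{-z-1}$ to $zx^{-z-1}$. Hence the first term of \eqref{eq:model} contributes $aP(z)Y$, plus terms containing derivatives of $\chi$. The latter are $O(\lambda^3\int_{b/4}^{b/2}|w|\,\ud x)$. For the other terms of \eqref{eq:model} we use
\[
 |\rd_x^j(\theta R_j)|+x|\theta|\lesssim\lambda^3x^{-\kappa}.
\]
Altogether,
\begin{equation}\label{eq:ode}
 |Y'-aP(z)Y|\lesssim\lambda^3\int_0^{b/2}x^{-\kappa}|w|\,\ud x\lesssim\lambda^3\nrm{x^{-\sigma}h}_{L^2}.
\end{equation}
The last step is Cauchy--Schwarz and \eqref{eq:energy}; note that $x^{\sigma-\kappa}\in L^2(0,b/2)$ by \eqref{eq:kappa}.

Take $\ell,\nu$ from (U) and set $y(t)=\exp(-\nu\int_0^ta)\,\ell Y(t)$. Then $|y(T)|\lesssim e^{-c\lambda}$, and $|y'|\lesssim\lambda^3\nrm{x^{-\sigma}h}_{L^2}$ by \eqref{eq:ode}. Since $y(0)=\int hx^{-z-1}\,\ud x$, this proves \eqref{eq:moment}.

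\medskip
\noindent\textit{Failure for $h_N$.} Let $h=h_N$ and $\lambda=N^3$. With $\xi=\log x$, the real part of the integral in \eqref{eq:moment} is
\[
 e^{-N^2}\int_\bbR\psi(N+\xi)\cos^2(N^3\xi)\,e^{-\kappa\xi}\,\ud\xi\gtrsim e^{-N^2+\kappa N},
\]
as one sees by restricting to $-N\le\xi\le-N+2\pi$. Also $\nrm{x^{-\sigma}h_N}_{L^2}\lesssim e^{-N^2+(\sigma-\frac12)N}$. So \eqref{eq:moment} would give
\[
 1\lesssim e^{-cN^3+N^2-\kappa N}+N^9e^{-(\kappa-\sigma+\frac12)N}.
\]
By \eqref{eq:kappa}, the right-hand side tends to $0$ as $N\to\infty$.
\end{proof}

\section{Schr\"odinger-type equations}\label{sec:S}

We check (E) in Section~\ref{subsec:SE}, and (M) and (U) in Section~\ref{subsec:SM}. Theorems~\ref{thm:S1} and~\ref{thm:S2} are deduced in Sections~\ref{subsec:S1} and~\ref{subsec:S2}.

\subsection{Weighted energy law}\label{subsec:SE}

We have $u=g+\frac v2$ and $f=g-\frac v2$, and $\mathcal N$ is a homogeneous cubic over $\bbR$. The terms of even degree in $v$ therefore cancel in the difference:
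\[
 \mathcal N(u)-\mathcal N(f)=\mathcal N'(g)v+\tfrac14\mathcal N(v).
\]
By Lemma~\ref{lem:ptwise}, $|g|\lesssim\rho$, $|v|\lesssim\rho^2$, $|v_x|\lesssim\rho$ and $|g_{xx}|+|v_{xx}|\lesssim1$. Hence $\mathcal N(v)$, and the terms of $\mathcal N'(g)v$ containing $g_{xx}$ or $\mu$, are $O(\rho|v|)$. This leaves
\begin{equation}\label{eq:Sv}
 iv_t+|g|^2v_{xx}+(\alpha g\bar g_x+2\beta\bar gg_x)v_x+\alpha gg_x\bar v_x+\alpha|g_x|^2v+\beta g_x^2\bar v=O(\rho|v|).
\end{equation}
Set
\[
 W=|g|^{-2\sigma},\qquad G=|g|^2W,\qquad B=(2\beta-\alpha)W\Im(\bar gg_x),\qquad \widetilde B=\alpha Wgg_x .
\]
By \eqref{eq:fu} and \eqref{eq:g},
\begin{equation}\label{eq:SW}
 W\simeq\rho^{-2\sigma},\qquad |B|+|\widetilde B|\lesssim\rho W,\qquad |W_t|+|B_x|+|\widetilde B_x|\lesssim W .
\end{equation}
Since $2-2\sigma=\alpha+2\beta$, we have $G_x=(\alpha+2\beta)W\Re(\bar gg_x)$. Multiplying \eqref{eq:Sv} by $W$ thus gives
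\[
 iWv_t+(Gv_x)_x+iBv_x+\widetilde B\bar v_x=O(W|v|).
\]
Multiply by $2\bar v$ and take imaginary parts:
\[
 W\rd_t|v|^2+\rd_x\big(2G\Im(\bar vv_x)\big)+B\,\rd_x|v|^2+\Im\big(\widetilde B\,\rd_x(\bar v^2)\big)=O(W|v|^2).
\]
In view of \eqref{eq:SW}, this is the identity in (E), with
\[
 F=2G\Im(\bar vv_x)+B|v|^2+\Im(\widetilde B\bar v^2).
\]
Finally, $|F|\lesssim W(\rho^2|v||v_x|+\rho|v|^2)\lesssim\rho^{2s+1-2\sigma}$ by \eqref{eq:v}.

\subsection{The model system at the degeneracy}\label{subsec:SM}

Let $A(t)=f_x(t,0)$, which equals $g_x(t,0)$ by \eqref{eq:v}. Then $A(0)>0$, and $|A|\simeq1$ by \eqref{eq:g}. Since $f=Ax+O(x^2)$ and $f_x=A+O(x)$, equation \eqref{eq:S} gives $f_t=i(\alpha+\beta)|A|^2Ax+O(x^2)$. Integrating in time, dividing by $x$ and letting $x\to0$, we find
\begin{equation}\label{eq:A}
 A'=i(\alpha+\beta)|A|^2A .
\end{equation}

By Taylor's formula, $g=Ax+\zeta$ with $|\rd_x^l\zeta|\lesssim x^{2-l}$ for $l\le2$. Consequently, replacing $g$ by $Ax$ in \eqref{eq:Sv} changes the coefficient of $\rd_x^jv$ or $\rd_x^j\bar v$ by a function whose $l$-th derivative is $O(x^{j+1-l})$, for $0\le l\le j\le2$. These are remainders of the kind allowed in \eqref{eq:model}. Denoting such remainders by dots, we have
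\[
 v_t=i|A|^2\big(x^2v_{xx}+(\alpha+2\beta)xv_x+\alpha v\big)+iA^2\big(\alpha x\bar v_x+\beta\bar v\big)+\cdots .
\]
Put $w=A(0)v/A(t)$, so that $w(0)=h$ is real. By \eqref{eq:A} and $\alpha+2\beta-1=1-2\sigma$,
\[
 w_t=i|A|^2\big(p(x\rd_x)w+q(x\rd_x)\bar w\big)+\cdots,\qquad p(z)=z^2+(1-2\sigma)z-\beta,\quad q(z)=\alpha z+\beta .
\]
Identifying $w$ with the column vector $(\Re w,\Im w)$, we obtain (M) with
\[
 d=2,\qquad a=|A|^2,\qquad P=\begin{pmatrix}0&q-p\\ p+q&0\end{pmatrix}.
\]

For $z=\kappa+i\lambda$ and large $\lambda$, we have $|p(z)|\simeq\lambda^2$ and $|q(z)|\lesssim\lambda$. Using the principal square root, define
\[
 \nu=-ip\sqrt{1-q^2/p^2}=-ip+O(1),\qquad \ell=\Big(1,\ \frac{\nu}{p+q}\Big).
\]
Then $\nu^2=q^2-p^2$, so $\ell P=\nu\ell$. Moreover $|\ell|\lesssim1$, and
\[
 \Re\nu=\Im p(z)+O(1)=2(\kappa-\sigma+\tfrac12)\lambda+O(1).
\]
This proves (U). By Lemma~\ref{lem:moment}, Proposition~\ref{prop:key} holds for \eqref{eq:S}.

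\subsection{Proof of Theorem~\ref{thm:S1}}\label{subsec:S1}

Equation \eqref{eq:S} is invariant under translations and constant phase rotations, so we may assume that $x_0=0$ and $f_0'(0)>0$. Regard $f_0$ as a periodic function on $\bbR$, and let $b\in(0,2\pi]$ be its first positive zero. Then $f_0$ is admissible on $I=[0,b]$, whatever its order of vanishing at $b$.

Apply Proposition~\ref{prop:key} on $[0,\delta']\times I$ with $M=R+\nrm{f}_{L^\infty_tW^{s,\infty}}$. Let $h=h_N$, where $N$ is so large that the proposition applies and $\nrm{h_N}_{C^{s_0}}\le\epsilon$. A solution $u$ with data $f_0+h$ and $\sup_{0<t<\delta'}\nrm{u(t)-f(t)}_{W^{s,\infty}}\le R$ would have norm at most $M$ on $[0,\delta']\times I$. This is impossible. \hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:S2}}\label{subsec:S2}

We keep the letters $k$ and $n$, so that the proof also applies to \eqref{eq:K}. Let $I=[0,\pi]$ and $f_0=\epsilon_1\sin^nx$, with $\epsilon_1>0$ so small that $\nrm{f_0}_{C^{s_0}}<\epsilon/2$. Let $X$ be the Fr\'echet space of real functions in $C^\infty(\bbT)$ supported in $[0,\pi/4]$, and let
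\[
 U=\{h\in X:\nrm{h}_{C^{s_0+n}}<\epsilon_2\},\qquad0<\epsilon_2\le\epsilon/2 .
\]
Each $h\in X$ vanishes to infinite order at $0$, so $|h(x)|\le\nrm{h}_{C^n}x^n$ on $I$. Choose $\epsilon_2$ so small that $|h|\le\frac12f_0$ on $I$ for all $h\in U$. Then $f_0+h$ is positive inside $I$ and has zeros of order exactly $n$ at the endpoints. Its $n$-th root therefore has bounded derivative, and $f_0+h$ is admissible.

For integers $L\ge1$, let $\mathcal F_L$ be the set of $h\in U$ for which there is a solution on $[0,1/L]\times I$ with data $f_0+h$ and norm at most $L$.

\medskip
\noindent\textit{$\mathcal F_L$ is closed in $U$.} Consider a sequence in $\mathcal F_L$ converging to $h\in U$. The corresponding solutions are uniformly bounded and uniformly Lipschitz in $(t,x)$. By Arzel\`a--Ascoli and interpolation, a subsequence converges in $C([0,1/L];C^{s-1}(I))$, and its $s$-th spatial derivatives converge weak-$*$ in $L^\infty$. The equation is linear in $\rd_x^ku$, and all other factors in the nonlinearity carry at most $k-1\le s-1$ derivatives. So the limit is a solution with data $f_0+h$. Its norm is at most $L$ by lower semicontinuity.

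\medskip
\noindent\textit{$\mathcal F_L$ has empty interior.} Given $h\in\mathcal F_L$, apply Proposition~\ref{prop:key} to a corresponding solution, with $\delta=1/L$ and $M=L$. It shows that $h+h_N\notin\mathcal F_L$ for large $N$, whereas $h+h_N\to h$ in $X$.

\medskip
The set $U$ is a nonempty open subset of a complete metric space. By Baire's theorem, some $h\in U$ lies in no $\mathcal F_L$. Then $u_0=f_0+h$ is smooth and $\nrm{u_0}_{C^{s_0}}<\epsilon$. A solution in $L^\infty([0,\delta];W^{s,\infty}(\bbT))$ with data $u_0$ would, by restriction, put $h$ in $\mathcal F_L$ for large $L$. Hence there is none. \hfill\qedsymbol

\section{KdV-type equations}\label{sec:K}

We check (E) in Section~\ref{subsec:KE}, and (M) and (U) in Section~\ref{subsec:KM}. Theorems~\ref{thm:K1} and~\ref{thm:K2} follow in Section~\ref{subsec:K12}.

\subsection{Weighted energy law}\label{subsec:KE}

Subtracting the equations for $u=g+\frac v2$ and $f=g-\frac v2$ gives the exact identity
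\begin{equation}\label{eq:Kv}
 v_t+gv_{xxx}+\alpha g_xv_{xx}+(\alpha g_{xx}+Q)v_x+(g_{xxx}+Q_x)v=0,\qquad Q=\frac\mu m\sum_{j=0}^{m-1}u^jf^{m-1-j}.
\end{equation}
As $m\ge2$, \eqref{eq:fu} gives $|Q|\lesssim\rho^3$ and $|Q_x|\lesssim\rho^2$. A real admissible $f_0$ is positive on $(0,b)$, and so is $g$ by \eqref{eq:g}. Set
\[
 W=g^{-2\sigma/3},\qquad G=gW,\qquad B=(\alpha g_{xx}+Q)W .
\]
By \eqref{eq:fu} and \eqref{eq:g},
\begin{equation}\label{eq:KW}
 W\simeq\rho^{-2\sigma},\qquad|\rd_x^jG|\lesssim\rho^{3-j}W\quad(j\le3),\qquad|B|\lesssim\rho W,\qquad|W_t|+|B_x|\lesssim W .
\end{equation}
Since $1-\frac23\sigma=\frac23\alpha$, we have $2\alpha g_xW=3G_x$. Multiply \eqref{eq:Kv} by $2Wv$ and use
\[
 2Gvv_{xxx}+3G_xvv_{xx}=\rd_xF_0+\tfrac12G_{xxx}v^2,\qquad F_0=2Gvv_{xx}-Gv_x^2+G_xvv_x-\tfrac12G_{xx}v^2 .
\]
With $F=F_0+Bv^2$, the result is
\[
 \rd_t(Wv^2)+\rd_xF=\big(W_t-\tfrac12G_{xxx}+B_x-2(g_{xxx}+Q_x)W\big)v^2 .
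\]
By \eqref{eq:KW} the right-hand side is $O(Wv^2)$. By \eqref{eq:KW} and \eqref{eq:v}, each term of $F$ is $O(\rho^{2s+1-2\sigma})$. This proves (E).

\subsection{The model equation at the degeneracy}\label{subsec:KM}

Let $a(t)=\frac16g_{xxx}(t,0)$, which is continuous because $s\ge4$. By \eqref{eq:fu} and Taylor's formula, $g=ax^3+\zeta$ with $|\rd_x^l\zeta|\lesssim x^{4-l}$ for $l\le4$. By \eqref{eq:g}, $a$ is positive and $a\simeq1$. Equation \eqref{eq:Kv} becomes
\[
 v_t=-a\big(x^3v_{xxx}+3\alpha x^2v_{xx}+6\alpha xv_x+6v\big)-\zeta v_{xxx}-\alpha\zeta_xv_{xx}-(\alpha\zeta_{xx}+Q)v_x+O(x|v|).
\]
This is (M) with $d=1$, $w=v$ and
\[
 P(z)=-z(z-1)(z-2)-3\alpha z(z-1)-6\alpha z-6=-z^3-3(\alpha-1)z^2-(3\alpha+2)z-6 .
\]
Take $\ell=1$ and $\nu=P(\kappa+i\lambda)$. Then
\[
 \Re\nu=3(\kappa+\alpha-1)\lambda^2+O(1)=3(\kappa-\sigma+\tfrac12)\lambda^2+O(1),
\]
which proves (U). By Lemma~\ref{lem:moment}, Proposition~\ref{prop:key} holds for \eqref{eq:K}.

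\subsection{Proof of Theorems~\ref{thm:K1} and \ref{thm:K2}}\label{subsec:K12}

For Theorem~\ref{thm:K1}, translate so that $I=[0,b]$. The hypotheses give $f_0\simeq\dist(x,\rd I)^3$ and $|f_0'|\lesssim\dist(x,\rd I)^2$. Hence $f_0^{1/3}$ is Lipschitz and $f_0$ is admissible. As in Section~\ref{subsec:S1}, Proposition~\ref{prop:key} on $[0,\delta']\times I$ with $M=R+\nrm{f}_{L^\infty_tW^{s,\infty}}$ shows that $h=h_N$ has the required properties for large $N$.

Theorem~\ref{thm:K2} is proved by the argument of Section~\ref{subsec:S2}, word for word, with $k=n=3$. \hfill\qedsymbol

\end{document}
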